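# All polynomial Hamiltonians for differential Painlevé equations and their classification using a geometric approach

Claude

*Autonomous unpublished manuscript*

## Abstract

A differential Painlevé equation has many Hamiltonian forms. We determine all forms that are polynomial in the momentum, with no bound on the degree and for all values of the parameters. Each of the eight Painlevé types has a master Hamiltonian on a surface $xz=P(h)$ with $\deg P\le 4$. Every polynomial Hamiltonian birationally equivalent to it is obtained by explicit automorphisms and at most three substitutions $x\mapsto x(h-a)$. Up to polynomial changes of variables, $\mathrm P_{\rm I}$ and $\mathrm P_{\rm III}(D_7)$ have only their standard polynomial Hamiltonians, and $\mathrm P_{\rm III}(D_8)$ has none. Each of the other five types has infinitely many, and their minimal degrees are unbounded.

## 1 Introduction

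In applications, Painlevé equations often arise as Hamiltonian systems written in unfamiliar coordinates. Recognizing them is an instance of the Painlevé equivalence problem [Cla]. Dzhamay, Filipuk, Ligęza and Stokes [DFLS] showed how to match two given Hamiltonians by comparing their spaces of initial conditions [Oka79, Sak], and did so for several forms of $\mathrm P_{\rm IV}$, $\mathrm P_{\rm V}$ and $\mathrm P_{\rm VI}$. Their procedure does not say which Hamiltonians can occur. We answer this question for Hamiltonians polynomial in the momentum, a class that contains every example matched in [DFLS].

The closest earlier result is due to Dell'Atti and Kecker [DK]. They list twelve standard polynomial Hamiltonians, of degrees $3$, $4$, $5$ and $7$, and find none of other degrees. Their classification is confined to Newton polygons with one interior lattice point. We show that this restriction leaves out infinitely many classes, even when all polynomial changes of variables are allowed. Further examples appear in [DF]. The uniqueness theorems of [ST, MMT, IO] fix an atlas and recover the Hamiltonian, whereas here the charts are the unknowns. The absence of a polynomial Hamiltonian for $\mathrm P_{\rm III}(D_8)$ is stated in [DK] and reflected in [SaT]; we recover it as a special case.

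Several ingredients come from earlier work. The polar part of the Painlevé vector field was studied in [STT]. Deformed Kleinian singularities appear in Okamoto's spaces in [SU, Boa]. The automorphisms of the Danielewski surfaces $xz=P(h)$ were described in [ML]. Our descent follows the idea of the birational factorization of automorphisms of affine surfaces, as in [BD].

Section 2 gives the master Hamiltonians and states the results. Section 3 develops the geometry that we need. Section 4 reduces an arbitrary Hamiltonian to one that is quadratic in the momentum, and Section 5 identifies the resulting cases. Section 6 proves the remaining theorems.

## 2 The Painlevé Equations and their Hamiltonian Forms

**Notation.** Coefficients lie in an algebraically closed differential field $\mathbb K$ with constants $\mathbb C$, containing an element $t$ with $\dot t=1$. One may take algebraic functions of $t$, or convergent Puiseux series, which include locally meromorphic coefficients. A dot on a rational function differentiates its coefficients, and $\delta$ is the total derivative along a system. Hamiltonians are taken modulo $\mathbb K$. A *change of time* makes some $\tau\in\mathbb K\setminus\mathbb C$ the independent variable and divides the Hamiltonian by $\dot\tau$.

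Let $P(h)=(h-a_1)\cdots(h-a_k)$, where $k\ge0$ and the $a_i\in\mathbb C$ need not be distinct. A *Hamiltonian of level $k$* is a function $\mathcal H\in\mathbb K[x,h,z]$ on the surface $xz=P(h)$. In the coordinates $(x,h)$ it defines the system

$$\delta x=x\,\partial_h\mathcal H,\qquad \delta h=-x\,\partial_x\mathcal H,\qquad \omega=dh\wedge dx/x. \tag{2.1}$$

At level one, put $(q,p)=(x,z)$. Then (2.1) is the general polynomial Hamiltonian system $\delta q=H_p$, $\delta p=-H_q$. At level zero, $\mathcal H$ is a polynomial in $h$ and a Laurent polynomial in $x$.

Each factorization $P=P_0P_\infty$ into monic polynomials, of degrees $k_0$ and $k_\infty$, defines a *toric function* $g$ by

$$x=g\,P_\infty(h),\qquad z=P_0(h)/g. \tag{2.2}$$

Formulas (2.1) also hold with $g$ in place of $x$.

**Master Hamiltonians.** In the following table $\theta\in\mathbb C$ and $\sigma=a_1+a_2+a_3+a_4$.

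| $J$ | Surface type | Level $k_J$ | Master Hamiltonian |
|---|---|---|---|
| I | $E_8^{(1)}$ | 1 | $\mathcal H=\frac12z^2-2x^3-tx$ |
| II | $E_7^{(1)}$ | 2 | $\mathcal H=\frac12z^2-\frac t2z-x$ |
| III | $D_8^{(1)},\ D_7^{(1)},\ D_6^{(1)}$ | 0, 1, 2 | $t\mathcal H=h^2+\theta h+x+tz$ |
| IV | $E_6^{(1)}$ | 3 | $\mathcal H=z-x-th$ |
| V | $D_5^{(1)}$ | 4 | $t\mathcal H=x+z-2h^2+(\sigma+t)h$ |
| VI | $D_4^{(1)}$ | 4 | $t(t-1)\mathcal H=x+tz-(1+t)h^2+(\sigma+\theta(t-1))h$ |

To recover the standard forms, shift $h$ so that $a_1=0$, let $P_0$ consist of the first $\lceil k/2\rceil$ factors of $P$, and put $g=q$, $h=qp$. Up to the signs of the variables, this gives the usual Hamiltonians [Oka80, KNY, DFLS], which are quadratic in $p$. For example, the row IV becomes $qp(p-q-t)-a_2p+a_3q$.

We call a Hamiltonian a *Hamiltonian for $\mathrm P_J$* if a birational change of variables over $\mathbb K$ and a change of time take its system to that of a master Hamiltonian of type $J$. The change of variables is not assumed to be symplectic.

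### 2.1 Coordinate transformations

The following three *elementary transformations* preserve the level. Direct substitution in (2.1) gives the new Hamiltonians.

- **Scaling.** For $\lambda\in\mathbb K^*$, $\kappa\in\mathbb C^*$ and $c\in\mathbb C$, the new coordinates are $(\lambda x,\ \kappa h+c,\ \kappa^kz/\lambda)$. The new Hamiltonian is $\kappa(\mathcal H+h\dot\lambda/\lambda)$.
- **Flip.** The new coordinates are $(z,h,x)$, and the new Hamiltonian is $-\mathcal H$.
- **Shear.** For $R\in\mathbb K[x]$, the new coordinates are $(x,\tilde h,P(\tilde h)/x)$ with $\tilde h=h+xR(x)$. The new Hamiltonian is $\mathcal H-\int\dot R\,dx$.

One further transformation lowers the level by one.

- **Restriction.** For a root $a$ of $P$, the new coordinates are $(x/(h-a),\,h,\,z)$, and $\mathcal H$ is unchanged.

**Theorem 1.** *A Hamiltonian of level $k$ is a Hamiltonian for $\mathrm P_J$ if and only if $k\le k_J$ and it is obtained from a master Hamiltonian of type $J$ by a change of time, elementary transformations and $k_J-k$ restrictions. In particular, the case $k=1$ gives all polynomial Hamiltonians for $\mathrm P_J$.*

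Sufficiency follows from the formulas above. Necessity is proved in Sections 4 and 5.

**Theorem 2.** *A function $H\in\mathbb K(q)[p]$ is a Hamiltonian for $\mathrm P_J$, with respect to $dp\wedge dq$, if and only if it arises as follows. Take a Hamiltonian for $\mathrm P_J$ of level zero and put $(q,p)=(x,h/x)$. Apply $p\mapsto p+R(q)$, where $R\in\mathbb K(q)$ has constant residues. Then apply $(q,p)\mapsto(M(q),p/M'(q))$, where $M$ is a Möbius transformation over $\mathbb K$.*

Two polynomial Hamiltonians are *equivalent* if their systems are related by a polynomial automorphism of the plane over $\mathbb K$ and a change of time. Let $\nu(H)$ be the least degree in the momentum among the Hamiltonians equivalent to $H$.

**Theorem 3.**

1. *$\mathrm P_{\rm III}(D_8)$ has no polynomial Hamiltonian.*
2. *Every polynomial Hamiltonian for $\mathrm P_{\rm I}$ or $\mathrm P_{\rm III}(D_7)$ is equivalent to a standard one.*
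3. *For each of the other five types and all values of the parameters, $\nu$ is unbounded. So there are infinitely many inequivalent polynomial Hamiltonians.*

**Example.** For $a\in\mathbb C$ and $R\in\mathbb C[z]$, the formulas

$$z=-q(qp+a),\qquad h=zR(z)-qp-a,\qquad x=zR(z)^2-(2qp+a)R(z)-p \tag{2.3}$$

give Darboux coordinates on $xz=h(h+a)$. Substituting them into $\frac12z^2-\frac t2z-x$ gives a polynomial Hamiltonian for $\mathrm P_{\rm II}$ whose solutions are all meromorphic in $t$. For $R=z^d+c$ with $d\ge1$ and general $c$, we show in Section 6 that $\nu=2d+1$. For $d\ge4$ it is therefore not equivalent to any Hamiltonian in [DK].

## 3 Preliminaries

### 3.1 The Okamoto space of initial conditions

Fix a standard Painlevé system, with function field $L=\mathbb K(q,p)$ and $\omega=dp\wedge dq$. We use the following facts from [Oka79, Sak, STT]; see also [KNY]. There is a smooth projective rational surface $S$ over $\mathbb K$, with function field $L$, that has these properties.

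- **(S1)** The divisor of $\omega$ is $-D$, where $D=\sum m_jD_j$ is a Kodaira configuration of the type given in the table. Its components are smooth rational $(-2)$-curves crossing normally, and $D\cdot D_j=0$.
- **(S2)** The derivation $\delta$ is regular on $X=S\setminus D$.
- **(S3)** The regular functions on $X$ are the elements of $\mathbb K$.
- **(S4)** The divisor $p=\infty$ is a component of $D$.

A *divisor* $v$ means a prime divisor on some smooth model of $L$, identified with its valuation. Its log discrepancy is $\ell(v)=1+\operatorname{ord}_v(du_1\wedge du_2)$, where $u_1,u_2$ are local coordinates on $S$ at the centre of $v$. Thus $\ell(v)=1$ for curves on $S$, and $\ell(v)\ge2$ otherwise.

In local coordinates $(u,w)$, let $\partial$ be the derivation that extends the dot and annihilates $u$ and $w$. If $\omega=\rho\,du\wedge dw$, the invariance of $\omega$ reads

$$\partial\rho+\partial_u(\rho\,\delta u)+\partial_w(\rho\,\delta w)=0. \tag{3.1}$$

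**Lemma 4.**

*(a) The derivation $\delta$ has a simple pole along each $D_j$. Its polar part is a nowhere vanishing section of $T_{D_j}\otimes\mathcal O(D_j)$.*

*(b) If $v$ has centre in $D$ and $w\in L$ restricts to a nonconstant function on $v$, then $v(\delta w)=-\ell(v)$.*

*Proof.* (a) Let $r_j\ge0$ be the least integer such that $\delta f/f$ has a pole of order at most $r_j$ along $D_j$ for all $f\in L^*$. Suppose $r=r_j>0$. In coordinates with $D_j=\{u=0\}$, write

$$\delta u=u^{1-r}a,\qquad \delta w=u^{-r}b,\qquad \rho=u^{-m_j}\rho_0.$$

The functions $a$ and $b$ do not both vanish on $D_j$. The leading term of (3.1) gives $(1-m_j-r)\rho_0a+\partial_w(\rho_0b)=0$ on $D_j$, so $b\not\equiv0$ there.

Hence $u^{-r}b\,\partial_w$ is a nonzero rational section of $T_{D_j}\otimes\mathcal O(rD_j)$, a bundle of degree $2-2r$. It is regular away from the nodes of $D$, and has order at least $1-r_i$ at $D_i\cap D_j$. Therefore $N=\sum(r_i-1)D_i$ satisfies $N\cdot D_j\ge0$ whenever $r_j>0$.

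Write $N=N_+-N_-$, with effective parts having no common component. The intersection form on the $D_j$ is negative semidefinite, with kernel spanned by $D$. So $0\le N\cdot N_+\le N_+^2\le0$, and $N_+$ is a multiple of $D$. The component in (S4) has $r_j=1$, because the standard Hamiltonian is quadratic in $p$. Thus $N_+=0$.

Now $N\cdot D_j\ge0$ shows that every neighbour of a component with $r_j=1$ also has $r_i=1$. So all $r_j=1$. The sections above are then nonzero regular sections of bundles of degree zero, and they vanish nowhere.

(b) Let $s=u_1^{m_1}u_2^{m_2}$ be a local equation of $D$, with $m_2=0$ away from the nodes. Put

$$\Theta f=\frac{d\log s\wedge df}{du_1\wedge du_2}.$$

We claim that $\delta=\delta_0+c\,\Theta$, with $\delta_0$ regular and $c$ a unit. Away from the nodes this is (a). At a node, $\delta u_2=b_1/u_1$ and $\delta u_1=b_2/u_2$ with units $b_1,b_2$, and (3.1) gives $m_1b_2+m_2b_1=0$ at the node. So we may take $c$ equal to $b_1/m_1$ on $u_1=0$ and to $-b_2/m_2$ on $u_2=0$.

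Let $u$ be a uniformizer of $v$. Then $du_1\wedge du_2$ is a unit times $u^{\ell-1}du\wedge dw$, where $\ell=\ell(v)$. Since $v(s)>0$, we get $v(\Theta w)=-\ell$. Next, let $\partial$ annihilate $u$ and $w$. The $\mathbb K$-linear vector field $\delta_0-\partial$ takes $u_1,u_2$ into the valuation ring. The derivatives $\partial w/\partial u_i$ have order at least $1-\ell$, so $v(\delta_0w)\ge1-\ell$. ∎

**Lemma 5.**

*(a) If $\delta I=0$ with $I\in L$, then $I\in\mathbb C$. Hence every invariant rational 2-form is a constant multiple of $\omega$.*

*(b) Let $Y$ be a smooth surface with function field $L$, on which $\delta$ is regular and $\omega$ is regular and nowhere zero. Then $Y$ is an open subset of $X$.*

*(c) The type $J$ is invariant under birational changes of variables and changes of time.*

*Proof.* (a) Suppose $I\notin\mathbb K$. By Lemma 4(b), $I$ is constant on every divisor centred in $D$. So its general level curve $C$ is disjoint from $D$, and $C^2\ge0$. By the Hodge index theorem, a multiple of $C$ is linearly equivalent to a multiple of $D$. This contradicts (S3).

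(b) A point of indeterminacy of $Y\dashrightarrow S$ would give a curve on $S$ along which $\omega$ vanishes. So the map is a morphism. By Lemma 4(b), no curve of $Y$ maps into $D$, so the preimage of $D$ is empty. The morphism $Y\to X$ preserves $\omega$, hence is étale. Being birational, it is an open immersion.

(c) By Lemma 4, the $D_j$ are exactly the divisors along which $\omega$ has a pole and $\delta$ has a simple pole. By (a), the multiplicities $m_j$ are therefore invariants. They determine the type. ∎

### 3.2 Rulings

A *ruling* is a function $q\in L$ with a conjugate $p$ such that $L=\mathbb K(q,p)$ and $\delta$ has a Hamiltonian $H\in\mathbb K(q)[p]$. We normalize $\omega=dp\wedge dq$. By Lemma 5(b), $X$ contains $V\times\mathbb A^1$, where $V$ is the $q$-line without the poles of $H$.

The *section* $\Sigma$ of the ruling is the divisor $p=\infty$. It has $\operatorname{ord}_\Sigma\omega=-2$, so its centre lies in $D$. Every other divisor on which $q$ is nonconstant is a curve of $X$. By Lemma 4(b), the *degree* of the ruling satisfies

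$$n(q):=\deg_pH=\ell(\Sigma)+1\ge2. \tag{3.2}$$

Blow up the centre of $\Sigma$ repeatedly until it becomes a curve. Call the result $\tilde S$, and let $\tilde D=\tilde S\setminus X$. Every divisor on which $q$ is nonconstant now lies on $\tilde S$. So $q:\tilde S\to\mathbb P^1$ is a $\mathbb P^1$-fibration with section $\Sigma$. Each branch of the tree $\tilde D$ at $\Sigma$ lies in its own fibre.

These are the only singular fibres. Indeed, in any other fibre every component has even intersection with $\operatorname{div}\omega$, whereas a singular fibre contains a $(-1)$-curve. We will use the standard fact that a singular fibre can be contracted onto any one of its components of multiplicity one.

Near the fibre over $c$ we use the Darboux coordinates $(u,y)=(q-c,p)$, with Hamiltonian $H-\dot cp$. For $c=\infty$ we use $(u,y)=(1/q,-q^2p)$. A *reduced curve* is a curve of $X$ along which $u$ vanishes to first order.

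For $\eta\in u^{-1}\mathbb K[u^{-1}]$ and $i\ge1$, let $C(\eta,i)$ be the monomial divisor with $v(u)=i$ and $v(u(y-\eta))=1$. In particular, $(u,y-\eta)$ are local coordinates along $C(\eta,1)$.

**Lemma 6.** *Let $H$ be the Hamiltonian in the coordinates $(u,y)$.*

*(a) If $v(u)=1$ and $m=-\operatorname{ord}_v\omega$, then $u^m(y-\eta)$ is nonconstant on $v$ for some Laurent polynomial $\eta(u)$. In particular, every reduced curve has the form $C(\eta,1)$.*

*(b) If $C(\eta,i)$ is a curve of $X$, then the residue of $\eta$ is constant, and $H+\int\dot\eta\,du$ is regular along this curve.*

*Proof.* (a) Subtract terms $cu^j$ from $y$ for as long as its leading coefficient is constant on $v$. The process stops, since otherwise the residue field of $v$ would be $\mathbb K$. The remaining exponent is read off from $\omega=dy\wedge du$.

(b) Let $\partial$ annihilate $u$ and $y-\eta$. It is regular along $C(\eta,i)$, so the vector field $\delta-\partial$ is regular there too. Its contraction with $\omega$ is $-(dH+\dot\eta\,du)$. This form is therefore regular, and its residue $-i\operatorname{res}\dot\eta$ vanishes. Both assertions follow. ∎

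### 3.3 Frames

A *frame* is a triple $(x,h,z)$ generating $L$ in which $\delta$ has the form (2.1), with a Hamiltonian of some level $k$. Let $Y$ be the minimal resolution of $xz=P(h)$. It is symplectic, it is defined over $\mathbb C$, and its ring of regular functions is $\mathbb K[x,h,z]$. So $\delta$ is regular on $Y$, and $Y\subset X$ by Lemma 5(b).

Every toric function $g$ is a ruling, with conjugate $h/g$. The surface $Y$ has the following description. In $\mathbb P^1_g\times\mathbb A^1_h$, blow up the zeros of $P_0$ on the line $g=0$ and the zeros of $P_\infty$ on the line $g=\infty$. A multiple zero is blown up repeatedly on the proper transform of the line. Then delete the proper transforms of the two lines.

Thus $Y$ has one reduced curve over each $g\ne0,\infty$. Over $g=0$ it has the $k_0$ curves $C(a/u,i)$, where $a$ is a root of $P_0$ of multiplicity at least $i$. Over $g=\infty$, where $(u,y)=(1/g,-gh)$, it has the corresponding $k_\infty$ curves $C(-a/u,i)$.

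A flip exchanges the endpoints $0$ and $\infty$. If $k_\infty=1$, then $1/g=(h-a)/x$, and the shear $h\mapsto h+cx$ replaces $1/g$ by $1/g+c$. We therefore call the endpoint $\infty$ *movable* when $k_\infty=1$: it can be moved to any point other than $0$. The same applies to $0$ when $k_0=1$.

A frame is *maximal* if no frame obtained from it by elementary transformations is a restriction of another frame.

**Lemma 7.** *Let $g$ be a toric function of a maximal frame.*

*(a) If $k_\infty=0$, the fibre over $\infty$ has no reduced curve.*

*(b) If $P_\infty=h-a$, this fibre contains neither $C(-a/u,2)$ nor a curve $C(-a'/u,1)$ with $a'\ne a$.*

*The same holds at $0$.*

*Proof.* Suppose one of the curves in (b) lies in $X$, and put $a'=a$ for the first of them. By Lemma 6(b), $a'$ is constant and $\mathcal H$ is regular along the curve. This is the only curve that the resolved surface of $(h-a')P$ adds to $Y$. Hence $(x(h-a'),h,z)$ is a frame, contradicting maximality.

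In (a) we have $g=x$. By Lemma 6(a), a shear turns any reduced curve into $C(-a'/u,1)$, and the same argument applies. ∎

## 4 Reducing Hamiltonian Systems to the Canonical Form

### 4.1 The reduction procedure

By Lemma 5, a Hamiltonian for $\mathrm P_J$ of level $k$ is the Hamiltonian of a frame. We treat it in four steps.

1. **Pass to a maximal frame.** Apply elementary transformations and undo restrictions for as long as possible. Undoing a restriction adds a curve of $X$ to $Y$. Since $X\setminus Y$ has finitely many components, the process stops.
2. **Find a toric function of degree two.** This is Lemma 9.
3. **Determine its singular fibres.** This is Lemma 11.
4. **Determine the time dependence.** Section 5 shows that the result is a master Hamiltonian.

Its type is $J$ by Lemma 5(c). Reversing the steps then proves Theorem 1.

### 4.2 Rulings of degree greater than two

Let $n(q)>2$. Then $\Sigma$ is the last exceptional curve of $\tilde S\to S$, so $\Sigma^2=-1$. Every other component $E$ of $\tilde D$ has $E^2\le-2$ and

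$$\ell(E)<\ell(\Sigma). \tag{4.1}$$

**Lemma 8.** *One of the following holds.*

*(i) There is one singular fibre. Its component $B$ meeting $\Sigma$ has $\operatorname{ord}_B\omega=-3$.*

*(ii) There are two singular fibres. Their components $B$ and $E$ meeting $\Sigma$ have $\operatorname{ord}_B\omega=-2$ and $\operatorname{ord}_E\omega=-1$. The fibre of $E$ contains a reduced curve.*

*Proof.* Put $\mu=1+\operatorname{ord}\omega$, so that $\mu(\Sigma)=-1$. If the last centre lies on a single boundary curve $B$, then $\mu(\Sigma)=\mu(B)+1$. This is (i).

Otherwise $\tilde D$ has two branches at $\Sigma$, and we claim that one of them is a chain. Suppose first that some centre lies on only one boundary curve, and take the last such centre. Its exceptional curve is a tip of the tree, and all later blowups subdivide the edge at that tip. This gives the chain.

If there is no such centre, $\Sigma$ is monomial at a node $D_i\cap D_j$. Then $-1=\alpha(1-m_i)+\beta(1-m_j)$ with integers $\alpha,\beta\ge1$. So one of the two components has multiplicity one and is a tip of $D$. This again gives a chain.

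Let the chain be $E_1,\dots,E_l$, with $E_1$ meeting $\Sigma$. Put $b_i=-E_i^2\ge2$ and $\mu_i=\mu(E_i)$, with $\mu_0=-1$ and $\mu_{l+1}=1$. Adjunction gives

$$\mu_{i-1}+\mu_{i+1}=b_i\mu_i,\qquad 1\le i\le l.$$

If $\mu_1\le-1$, the sequence is nonincreasing, which is impossible. If $\mu_1\ge0$, it is strictly increasing, which forces $l=1$ and $\mu_1=0$.

So the chain is a single curve $E$, and the other neighbour $B$ of $\Sigma$ has $\mu(B)=\mu(\Sigma)-\mu(E)=-1$. Finally, contract the fibre of $E$ onto $E$. The first exceptional curve over $E$ has multiplicity one and is not in $\tilde D$. ∎

**Lemma 9.** *After elementary transformations, a maximal frame has a toric function of degree two.*

*Proof.* Among all frames reached by elementary transformations, choose a toric function $g$ of least degree. Suppose $n(g)>2$.

An endpoint that is not movable carries a singular fibre. This is clear if $Y$ has at least two curves there, and follows from Lemma 7(a) if it has none. By Lemma 8 there are at most two singular fibres. So, after moving the endpoints and flipping, we may assume that $B$ lies over $\infty$ and that $E$, if present, lies over $0$.

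The fibre over $0$ has a reduced curve, so $k_0\ge1$. In case (i) of Lemma 8 we have $k_0=1$. Choose a root $a$ of $P_0$ and put

$$f=(h-a)/g.$$

Then $1/f$ is also toric. We will arrange that its section is a component of $\tilde D$ other than $\Sigma$. By (3.2) and (4.1), this contradicts the choice of $g$.

Contract the singular fibres onto $B$ and $E$. This does not affect a neighbourhood of $\Sigma$, so the result is the Hirzebruch surface $\mathbb F_1$. Contracting $\Sigma$ gives $\mathbb P^2$, with $B$ as the line at infinity and $g$ as an affine coordinate. Choose a second affine coordinate $w$ such that

$$\omega=dw\wedge dg\ \text{ in case (i)},\qquad \omega=dw\wedge dg/g\ \text{ in case (ii)}.$$

Put $w_0=f$ in case (i) and $w_0=h$ in case (ii). Comparing the expressions for $\omega$ gives $w-w_0=R(g)\in\mathbb K(g)$. Every finite fibre contains a curve of $Y$ along which both $w$ and $w_0$ are regular. Hence $R$ is a polynomial.

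We next arrange that $(g,w_0)$ are affine coordinates on $\mathbb P^2\setminus B$. In case (i) we also arrange that the point $w_0/g=0$ of $B$ is blown up in $\tilde S$.

- Suppose $k_\infty\ge1$. Then $Y$ has a curve $G$ with $v_G(g)=-1$ and $v_G(h)\ge0$. Its centre on $\mathbb F_1$ lies in $B\setminus\Sigma$, so $w/g$ is regular along $G$. Hence $\deg R\le1$. In case (i), $f/g$ vanishes along $G$, so the centre of $G$ is the required point.
- Suppose $k_\infty=0$, so that $g=x$. Since $B^2<0$, some point of $B\setminus\Sigma$ is blown up in $\tilde S$. Add a multiple of $g$ to $w$ so that this point is $w/g=0$. A shear then makes $R$ constant.

In case (ii), $f=(h-a)/g$ is nonconstant on $B$, so $B$ is its section. In case (i), the blown-up point is the base point of the pencil of lines $f=\text{const}$. Its exceptional curve lies in $\tilde D$ and is the section of $f$. This is the required contradiction. ∎

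### 4.3 Rulings of degree two

Now let $n(q)=2$. Then $\tilde S=S$, and $\Sigma$ is a component of $D$ of multiplicity two. Let $B$ be the component of the fibre over $c$ that meets $\Sigma$, and put $m=m(c)=-\operatorname{ord}_B\omega$. The fibre is singular exactly when $m>0$. The equality $D\cdot\Sigma=0$ gives

$$\sum_c m(c)=4. \tag{4.2}$$

Write the local Hamiltonian as $H=A_2(u)y^2+A_1(u)y+A_0(u)$.

**Lemma 10.** *The coefficient $A_2$ vanishes to order exactly $m$. A singular fibre is of one of the following kinds.*

*(a) $m=1$. Its curves in $X$ are $C(\eta,1)$ and either $C(\eta+\vartheta/u,1)$ with $\vartheta\ne0$, or $C(\eta,2)$. If $\eta=0$, then $A_1(0)/A_2'(0)\in\mathbb C$.*

*(b) $m\ge2$, split. Its curves in $X$ are $C(\eta,1)$ and $C(\eta',1)$, where $\eta-\eta'$ has a pole of order exactly $m$.*

*(c) $m\ge2$, ramified. It has no reduced curve, and $B$ meets only one other component of the fibre.*

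*If $m=2$, the branch of $D$ in the fibre has a tip at distance two from $\Sigma$ in case (b), and at distance three in case (c).*

*Proof.* Contract the fibre onto $B$. By Lemma 6(a), a fibre coordinate on the contracted surface is $w=u^m(y-\eta_B)$ for some $\eta_B$. The polar part of $\delta u$ along $\Sigma$ is $2A_2u^{-m}w$. Lemma 4(a) gives the first assertion.

Since $D$ is nef, every curve on $S$ has self-intersection at least $-2$, and a $(-2)$-curve meeting $D$ lies in $D$. In a singular fibre $B^2=-2$, so exactly two blowups are centred on $B$ or its proper transform.

Suppose the two centres are distinct. Each exceptional curve can be blown up at most once more. So over each centre we get a chain of curves of multiplicity one, along which $\omega$ has orders $1-m,2-m,\dots$. The chain ends in a $(-1)$-curve of $X$, and its other members lie in $D$. The function $w$ takes different values on the two ends. This gives (b), or the first alternative in (a).

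Suppose the two centres are infinitely near. The first exceptional curve is then the only component of multiplicity one besides $B$, and $\omega$ has order $1-m$ along it. For $m\ge2$ this gives (c). For $m=1$ no further blowup is possible, as it would create a zero of $\omega$, and we get the second alternative in (a). The distances for $m=2$ follow from these descriptions.

Finally, let $m=1$ and $\eta=0$, and put $\vartheta=0$ in the second alternative. By Lemma 6(b), $\vartheta$ is constant and $H$ is regular along both curves. With $h'=uy$, the only term of $H$ that can be singular is $u^{-1}h'(A_2'(0)h'+A_1(0))$. Regularity along the second curve gives $A_2'(0)\vartheta+A_1(0)=0$. ∎

In the split case, Lemma 6(b) applies to both curves. We record it in the form used most often. If $g$ is toric of degree two, $k_\infty=1$ and $m(\infty)\ge2$, then there is a polynomial $\zeta=\sum\zeta_ig^i$ of degree exactly $m(\infty)-1$ such that

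$$\zeta_0\in\mathbb C,\qquad \mathcal H(g,\zeta(g))+\sum_{i\ge1}\frac{\dot\zeta_i}{i}\,g^i=O(1)\quad\text{as } g\to\infty. \tag{4.3}$$

**Lemma 11.** *After elementary transformations, a maximal frame has a toric function $g$ of degree two as in one of the following rows.*

| Case | $(k_0,k_\infty)$ | Singular fibres |
|---|---|---|
| 1 | $(2,2)$ | $m(0)=m(\infty)=1$, and two more with $m=1$ or one with $m=2$ |
| 2 | $(2,1)$ | $m(0)=1$, $m(\infty)=3$ |
| 3 | $(1,1)$ | $m(\infty)=4$ |
| 4 | $(1,1)$ | $m(0)=m(\infty)=2$ |
| 5 | $(1,0)$ | $m(0)=m(\infty)=2$, and the ruling $z$ has degree two with the same values of $m$ |
| 6 | $(1,0)$ | $m(\infty)=4$, ramified |
| 7 | $(0,0)$ | $m(0)=m(\infty)=2$, both ramified |

*Proof.* Take $g$ from Lemma 9. Lemmas 7 and 10 give three facts, with their counterparts at $0$.

- We have $k_\infty\le2$, with equality only if $m(\infty)=1$. Indeed, $h$ is regular on at most one of the two curves in Lemma 10(b).
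- If $k_\infty=1$, no point other than $0$ has $m=1$. Otherwise we could move $\infty$ there and contradict Lemma 7(b).
- If $k_\infty=0$, the fibre over $\infty$ is ramified with $m\ge2$.

If $k_0,k_\infty\ge1$, these facts and (4.2) give Cases 1–4, after flipping and moving the endpoints. If $k=0$, they give Case 7.

It remains to treat $k_\infty=0$ and $k\ge1$, where $g=x$. Put $m=m(\infty)$, and let $f=(h-a)/g$ for a root $a$ of $P$. By Lemma 6(a), after a shear the function $h/g^{m-1}$ is a coordinate on the component $B$ over $\infty$.

If $m=2$, then $B$ is the section of $f$. If $m=3$, a further shear $h\mapsto h+cg^2$ puts one of the centres on $B$ at $h/g^2=0$, and its exceptional curve is the section of $f$. In both cases the section lies on $S$, so $n(f)=2$.

For $k=2$ we have $m(0)=1$, hence $m\le3$. Replacing $g$ by $1/f$ returns us to $(k_0,k_\infty)=(1,1)$.

For $k=1$ no point has $m=1$. So either we are in Case 6, or $m=2$ and the other singular fibre can be moved to $0$. In the latter case $f=z$, and $\Sigma$ is the component of the fibre $z=\infty$ that meets the section $B$ of $z$. So $z$ also has $m(\infty)=2$. By the same reasoning it has exactly one other singular fibre, with $m=2$. A shear with constant $R$ moves this fibre to $z=0$, giving Case 5. ∎

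## 5 The Individual Painlevé Equations

We may multiply $\delta$ by any element of $\mathbb K^*$. This multiplies all Hamiltonians by the same factor and commutes with the transformations of Section 2.1. The dot now refers to the rescaled derivation.

Since $\mathcal H$ is regular on $Y$ and $n(g)=2$, we have

$$\mathcal H=\sum_jc_j(h)g^j,\qquad \deg c_j\le2,\qquad P_\infty^j\mid c_j,\quad P_0^j\mid c_{-j}\quad(j>0). \tag{5.1}$$

By Lemma 10, the coefficient of $h^2$ is $g^{-2}A_2(g)$, where $A_2$ is a polynomial with a zero of order $m(c)$ at each finite $c$.

In each of Cases 1–5 we obtain a constant $\kappa$. It is nonzero, since otherwise all coefficients of $\mathcal H$ would be constant and $\mathcal H$ would be a first integral, contrary to Lemma 5(a).

### 5.1 The equations $\mathrm P_{\rm VI}$ and $\mathrm P_{\rm V}$ (Case 1)

Here (5.1) gives $\mathcal H=\alpha x+\beta z+\gamma h^2+\epsilon h$, and $\alpha\beta\ne0$. Scale $g$ so that $A_2(1)=0$, and rescale $\delta$ so that $\alpha=1$. Then

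$$\mathcal H=x+sz-(1+s)h^2+\epsilon h,\qquad s\ne0.$$

Let $a_1,a_2$ be the roots of $P_0$. In the coordinates $(g,h/g)$,

$$A_2=g(g-1)(g-s),\qquad A_1=-(a_3+a_4)g^2+\epsilon g-s(a_1+a_2).$$

Suppose $s\ne1$. Lemma 10(a) at $g=1$ gives $\epsilon=\sigma+\theta(s-1)$ with $\theta\in\mathbb C$. Then $A_1(s)=s(s-1)(\theta-a_3-a_4)$. The same lemma at $g=s$ says that $(A_1(s)-\dot s)/A_2'(s)$ is constant, so $\dot s=\kappa s(s-1)$. The coordinates $(x/\kappa^2,h/\kappa,z/\kappa^2)$ and the time $s$ give the master Hamiltonian of $\mathrm P_{\rm VI}$.

Suppose $s=1$, and put $u=g-1$. By Lemmas 10(b) and 6(b), there is $\eta=\eta_2u^{-2}+\eta_1u^{-1}$, with $\eta_2\ne0$ and $\eta_1\in\mathbb C$, such that $A_2\eta^2+A_1\eta-\dot\eta_2/u$ is regular. The coefficients of $u^{-2}$ and $u^{-1}$ give

$$\eta_2=\sigma-\epsilon,\qquad \dot\eta_2/\eta_2=\sigma+\eta_1-2(a_3+a_4)=:\kappa.$$

The same scaling and the time $(\epsilon-\sigma)/\kappa$ give the master Hamiltonian of $\mathrm P_{\rm V}$.

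### 5.2 The equation $\mathrm P_{\rm IV}$ (Case 2)

Now $A_2=\beta g$ with $\beta\ne0$, so $\mathcal H=\beta z+\alpha x-\epsilon h$. The leading term of (4.3) gives $\alpha=-\beta\zeta_2\ne0$. After a scaling and a rescaling of $\delta$,

$$\mathcal H=z-x-\epsilon h=\frac{(h-a_1)(h-a_2)}g-g(h-a_3)-\epsilon h.$$

The coefficients of $g^3$, $g^2$ and $g$ in (4.3) give

$$\zeta_2=1,\qquad\zeta_1=\epsilon,\qquad\dot\epsilon=a_1+a_2-a_3-\zeta_0=:\kappa.$$

The coordinates $(x/\kappa^{3/2},h/\kappa,z/\kappa^{3/2})$ and the time $\epsilon/\kappa^{1/2}$ give the master Hamiltonian.

### 5.3 The equation $\mathrm P_{\rm II}$ (Case 3)

Now $A_2=\gamma\in\mathbb K^*$, so $\mathcal H=\gamma z^2+\beta z+\beta'h+\alpha x$. The leading term of (4.3) gives $\alpha=-\gamma\zeta_3\ne0$. We normalize $\gamma=\frac12$ and $\alpha=-1$, and then remove $\beta'$ by a translation of $g$. This leaves

$$\mathcal H=\tfrac12z^2-\tfrac\epsilon2z-x,\qquad z=(h-a_1)/g,\quad x=g(h-a_2).$$

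The coefficients of $g^4,\dots,g$ in (4.3) give

$$\zeta_3=2,\qquad\zeta_2=0,\qquad\zeta_1=\epsilon,\qquad\dot\epsilon=2a_1-a_2-\zeta_0=:\kappa.$$

The coordinates $(x/\kappa^{4/3},h/\kappa,z/\kappa^{2/3})$ and the time $\epsilon/\kappa^{2/3}$ give the master Hamiltonian.

### 5.4 The equations $\mathrm P_{\rm III}(D_6)$ and $\mathrm P_{\rm III}(D_7)$ (Cases 4 and 5)

In Case 4 we have $A_2=\gamma g^2$. In Case 5, $\mathcal H$ has degree two in each of $x$ and $z$, and the coefficients of $z^2$ and $x^2$ are $\gamma x^2$ and $\gamma z^2$. In both cases, after rescaling $\delta$,

$$\mathcal H=h^2+\epsilon h+\alpha x+\beta z.$$

Apply (4.3) to the toric function with $x=g(h-a)$, which in Case 5 is $g=1/z$. The coefficients of $g^2$ and $g$ give

$$\alpha=-\zeta_1\ne0,\qquad\epsilon+\dot\alpha/\alpha=-\zeta_0-a\in\mathbb C.$$

After a flip, the same computation gives $\beta\ne0$ and $\epsilon-\dot\beta/\beta\in\mathbb C$. Scale so that $\alpha=1$. Then $\epsilon$ is constant and $\dot\beta=\kappa\beta$. The coordinates $(x/\kappa^2,h/\kappa,z/\kappa^{k-2})$ and the time $\kappa^{k-4}\beta$ give the master Hamiltonian of level $k=2$ or $k=1$.

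### 5.5 The equations $\mathrm P_{\rm I}$ and $\mathrm P_{\rm III}(D_8)$ (Cases 6 and 7)

In Case 6, $\Sigma$ has a neighbour of multiplicity four, and this neighbour meets only one other component of $D$. So $D$ has type $E_8^{(1)}$, and $\Sigma$ is uniquely determined. The standard ruling $q$ of $\mathrm P_{\rm I}$ has $A_2=\frac12$, hence $m(\infty)=4$. It therefore has the same section.

In Case 7, $\Sigma$ has two neighbours of multiplicity two, and $D$ has tips at distance three from $\Sigma$ on both sides. So $D$ has type $D_8^{(1)}$, and $\Sigma$ is its middle component. By Lemma 10, the section of any ruling of degree two on this surface is within distance three of both ends of $D$. So the standard ruling again has the same section.

In both cases $D$ has nine components and $\operatorname{Pic}S$ has rank ten. The fibre classes $F$ and $F'$ of $g$ and $q$ have the same intersections with all $D_j$, so $F'=F+rD$ with $r\in\mathbb Q$. Since $F\cdot D=2$, we get $0=F'^2=4r$. The two fibrations therefore coincide.

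Comparing their singular fibres gives $x=\lambda q+c$ in Case 6 and $x=\lambda q^{\pm1}$ in Case 7. After elementary transformations, $x=q$ and the symplectic forms agree. Then $h-qp$ is a function of $q$ that is regular on the nonsingular fibres.

In Case 6, $z-p$ is a polynomial in $q$, and a shear removes it. In Case 7, $h-qp$ is a Laurent polynomial, and shears and flips reduce it to some $c\in\mathbb K$. The two Hamiltonians then differ by $\dot c\log q$, so $c$ is constant. In both cases we reach the master Hamiltonian.

This completes the proof of Theorem 1. ∎

## 6 Rational Hamiltonians and Inequivalent Polynomial Hamiltonians

*Proof of Theorem 2.* The two transformations preserve the class $\mathbb K(q)[p]$. The first changes the Hamiltonian by $-\int\dot R\,dq$, which is rational because the residues of $R$ are constant. The second adds a term linear in $p$. This proves sufficiency.

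Conversely, $q$ is a ruling. At most two of its fibres have no reduced curve, by Lemma 8 if $n(q)>2$, and by Lemma 10 and (4.2) if $n(q)=2$. After a Möbius transformation these fibres lie over $\{0,\infty\}$.

Over each $c\ne0,\infty$ choose a reduced curve $C(\eta_c,1)$, taking $\eta_c=0$ for all but finitely many $c$. By Lemma 6(b), $R=\sum\eta_c$ has constant residues. The functions $q-c$ and $p-R$ are local coordinates along each chosen curve, and $\delta$ is regular there. So the Hamiltonian in the coordinates $(q,p-R)$ has no poles at $q\ne0,\infty$. It has level zero. ∎

**Lemma 12.** *Let $H(q,p)$ be a polynomial Hamiltonian for $\mathrm P_J$. If the fibre $q=\infty$ on $\tilde S$ is nonsingular, then $\nu(H)=\deg_pH$.*

*Proof.* Let $(q',p')$ be other polynomial coordinates on the same plane, and let $\Sigma'$ be the section of $q'$. If $q\in\mathbb K[q']$, then $\Sigma'=\Sigma$.

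Otherwise $q$ has a pole along $\Sigma'$. The centre of $\Sigma'$ on $\tilde S$ then lies both in the fibre $q=\infty$ and in $\tilde D$. Since that fibre is nonsingular, the centre is a point of $\Sigma$. Hence $\ell(\Sigma')>\ell(\Sigma)$, and (3.2) gives $n(q')>n(q)$. ∎

*Proof of Theorem 3.* Parts 1 and 2 are the cases $k_J=0$ and $k_J=1$ of Theorem 1, since elementary transformations at level one are polynomial automorphisms.

For part 3, restrict the master Hamiltonian to level two and shift $h$ so that $P=h(h+a)$. In the coordinates $(g,z)=(h/z,z)$ it is a polynomial $H_0(g,z)$. Its degree in $g$ is at least two, by (3.2) applied to the ruling $z$.

Substitute (2.3) with $R=z^d+c$. We obtain a polynomial Hamiltonian $H_d(q,p)$, in which

$$1/q=g-z^d-c.$$

The fibration defined by $g-z^d$ has finitely many singular fibres. So the fibre $q=\infty$ is nonsingular for all but finitely many $c\in\mathbb C$. For such $c$, Lemma 12 and (3.2) give

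$$\nu(H_d)=n(q)=n(g-z^d)=\deg_zH_0(f+z^d,z),$$

where $f$ is an indeterminate. For $d>\deg_zH_0$ no cancellation occurs, and this degree is at least $2d$.

For $\mathrm P_{\rm II}$ we have $H_0=\frac12z^2-\frac t2z-g(gz+a)$. The degree is then $2d+1$ for every $d\ge1$, as claimed in the Example. ∎

## 7 Conclusion

Every Hamiltonian form of a Painlevé equation that is polynomial in the momentum comes from one of eight master Hamiltonians by explicit transformations. The polynomial forms are governed by the level $k_J$: there are none when $k_J=0$, only the standard ones when $k_J=1$, and infinitely many classes when $k_J\ge2$.

Our hypothesis is birational equivalence to a Painlevé equation. We have not classified all polynomial Hamiltonians with the Painlevé property. The sequence of transformations in Theorem 1 is also not unique, and a natural next problem is to describe the relations among such sequences.

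## References

- [BD] J. Blanc, A. Dubouloz, *Automorphisms of $\mathbb A^1$-fibered affine surfaces*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0906.3623.
- [Boa] P. Boalch, *Irregular connections and Kac–Moody root systems*, arXiv:0806.1050.
- [Cla] P. A. Clarkson, *Open problems for Painlevé equations*, SIGMA 15 (2019).
- [DF] M. Dell'Atti, G. Filipuk, *Iterative polynomial regularisation of $\mathrm P_{\rm IV}$-type: Hamiltonian systems and Newton polygons*, arXiv:2510.12378.
- [DK] M. Dell'Atti, T. Kecker, *Modified Painlevé systems with meromorphic solutions for polynomial Hamiltonians of all degrees*, arXiv:2605.21166.
- [DFLS] A. Dzhamay, G. Filipuk, A. Ligęza, A. Stokes, *Different Hamiltonians for differential Painlevé equations and their identification using a geometric approach*, arXiv:2109.06428.
- [IO] K. Iwasaki, S. Okada, *On an orbifold Hamiltonian structure for the first Painlevé equation*, arXiv:1504.03825.
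- [KNY] K. Kajiwara, M. Noumi, Y. Yamada, *Geometric aspects of Painlevé equations*, J. Phys. A 50 (2017); arXiv:1509.08186.
- [ML] L. Makar-Limanov, *On groups of automorphisms of a class of surfaces*, Israel J. Math. 69 (1990).
- [MMT] T. Matano, A. Matumiya, K. Takano, *On some Hamiltonian structures of Painlevé systems, II*, J. Math. Soc. Japan 51 (1999).
- [Oka79] K. Okamoto, *Sur les feuilletages associés aux équations du second ordre à points critiques fixes de P. Painlevé*, Japan. J. Math. 5 (1979).
- [Oka80] K. Okamoto, *Polynomial Hamiltonians associated with Painlevé equations, I*, Proc. Japan Acad. Ser. A 56 (1980).
- [SaT] M.-H. Saito, T. Takebe, *Classification of Okamoto–Painlevé pairs*, Kobe J. Math. 19 (2002).
- [STT] M.-H. Saito, T. Takebe, H. Terajima, *Deformation of Okamoto–Painlevé pairs and Painlevé equations*, J. Algebraic Geom. 11 (2002); arXiv:math/0006026.
- [SU] M.-H. Saito, H. Umemura, *Painlevé equations and deformations of rational surfaces with rational double points*, arXiv:math/0007156.
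- [Sak] H. Sakai, *Rational surfaces associated with affine root systems and geometry of the Painlevé equations*, Comm. Math. Phys. 220 (2001).
- [ST] T. Shioda, K. Takano, *On some Hamiltonian structures of Painlevé systems, I*, Funkcial. Ekvac. 40 (1997).
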